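\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\hat{\mathcal{C}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Deformation rings and divisors of $x^\ell$]
{Deformation rings and divisors of $x^\ell$:\\ a short proof of the Bleher--Wackwitz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bleher and Wackwitz proved that every indecomposable module over a self-injective split basic Nakayama algebra has a universal deformation ring. They computed this ring and extended the result along stable equivalences of Morita type. We give a short elementary proof of these results over an arbitrary field. A deformation of a uniserial module is the same thing as a suitable monic divisor $g$ of $x^\ell$. The coefficients of $g$ generate the universal ring, divisibility gives the relations, and $g\mapsto x^\ell/g$ gives the symmetry between the lengths $d$ and $\ell-d$. The argument also applies to Nakayama algebras that are not self-injective, and it identifies the rings as cohomology rings of Grassmannians.
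\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be any field. Let $\C$ be the category of complete local commutative Noetherian $k$-algebras $(R,\m)$ with residue field $k$. Modules are finitely generated, and are left modules unless stated otherwise.

Let $V$ be a module over a finite dimensional $k$-algebra $A$. A \emph{lift} of $V$ over $R\in\C$ is an $R\otimes_kA$-module $M$, free over $R$, together with an $A$-isomorphism $M/\m M\cong V$. An isomorphism of lifts is a module isomorphism that reduces to the identity of $V$. The isomorphism classes of lifts form a functor $\Def_A(V)\colon\C\to\mathrm{Sets}$. A ring representing this functor is the \emph{universal deformation ring} $R(A,V)$. When it exists, it is in particular the versal deformation ring.

\subsection*{The theorem}
Let $\Delta_e$ be the oriented cycle with $e\ge1$ vertices. For $\ell\ge2$, let $\N(e,\ell)$ be the quotient of the path algebra $k\Delta_e$ by all paths of length $\ell$. For $m\ge n\ge1$ put
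\[
C_n=\begin{pmatrix}0&\cdots&0&t_n\\ 1&&&t_{n-1}\\ &\ddots&&\vdots\\ &&1&t_1\end{pmatrix},
\qquad
S_{n,m}=k[[t_1,\dots,t_n]]\big/\big(\text{entries of }(C_n)^m\big),
\]
and put $S_{0,m}=k$. Thus $C_n$ is the companion matrix of $z^n-t_1z^{n-1}-\dots-t_n$. For $1\le d\le\ell$ define
\begin{equation}\label{eq:S}
S(e,\ell,d)=S_{n,m},\qquad\text{where}\quad d=ne+i,\quad 0\le i<e,\quad m=\Big\lfloor\frac{\ell-i}{e}\Big\rfloor .
\end{equation}
If $\ell=\mu e+\ell'$ with $0\le\ell'<e$, then $m=\mu$ for $i\le\ell'$ and $m=\mu-1$ otherwise. This is how $m$ is written in \cite{BW}.

For an indecomposable non-projective module $V$, let $d_V$ be its distance from the nearest boundary of the stable Auslander--Reiten quiver. The following are Theorems 1.2 and 1.3 of \cite{BW}.

\begin{thm}\label{thm:one}
Let $V$ be an indecomposable non-projective $\N(e,\ell)$-module of dimension $d$, and let $\ell_V=\min(d,\ell-d)=d_V+1$. Then $V$ has universal deformation ring $S(e,\ell,\ell_V)$.
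\end{thm}

\begin{thm}\label{thm:two}
Let $\Lambda$ be an indecomposable finite dimensional $k$-algebra that is stably equivalent of Morita type to a self-injective split basic Nakayama algebra $\N$. Then every indecomposable $\Lambda$-module $V$ has a universal deformation ring.
\begin{enumerate}
\item[(i)] If $V$ is projective, then $R(\Lambda,V)\cong k$.
\item[(ii)] If $V$ is not projective, then $\N\cong\N(e,\ell)\times k^r$ for some $e\ge1$, $\ell\ge2$, $r\ge0$, and $R(\Lambda,V)\cong S(e,\ell,d_V+1)$.
\item[(iii)] In {\rm(ii)}, $\ell=2$ if and only if $\Lambda$ has Loewy length $2$. In that case $V$ is simple, and $R(\Lambda,V)$ is $k$ if $\Ext^1_\Lambda(V,V)=0$ and $k[[t]]/(t^2)$ otherwise.
\end{enumerate}
\end{thm}

The factor $k^r$, which the stable category does not see, is omitted in \cite{BW}. It is absent when $\N$ is indecomposable.

\subsection*{Previous work}
Over a self-injective algebra, a module with stable endomorphism ring $k$ has a universal deformation ring, by Bleher and V\'elez-Marulanda \cite{BV1}. For such modules in cyclic blocks, the rings were computed by Bleher and Chinburg \cite{BC}. Direct computations for some Brauer tree algebras, under the same hypothesis, are in \cite{CRV}.

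To my knowledge, the only previous proof of Theorems \ref{thm:one} and \ref{thm:two} in full is that of Bleher and Wackwitz \cite{BW}. Their proof of Theorem \ref{thm:one} has five steps:
\begin{enumerate}
\item invariance of versal deformation rings under syzygies, to reduce to $d\le\ell/2$;
\item construction of a basis of $\Ext^1(V,V)$;
\item construction of a lift by block matrices;
\item an obstruction calculation, with several cases, showing that this lift is versal;
\item a computation of centralizers, which gives universality by Schlessinger's criterion.
\end{enumerate}
They deduce Theorem \ref{thm:two} from Reiten's results on algebras stably equivalent to self-injective algebras, together with the invariance of versal deformation rings under stable equivalences of Morita type \cite[Prop.~3.2.6]{BV2}. For other versions of this invariance, see \cite[Lemma 2.2.2]{Bl} and \cite{PV}.

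\subsection*{What is new}
The contribution is the proof. All five steps above are replaced by Proposition \ref{prop:main}, which lists the lifts over every $R\in\C$ directly, using only Nakayama's lemma and division of polynomials. We do not need the existence of versal rings or a reduction to Artinian rings.

Section \ref{s:transfer} deduces Theorem \ref{thm:two}. The invariance statements used there are known, but we give short proofs, so that no result of deformation theory is quoted. Reiten's results are not needed. Section \ref{s:extra} records two by-products that are not in \cite{BW}.

The underlying idea is classical in other settings. Companion matrices give a versal deformation of a Jordan block \cite{Ar}, and monic polynomials parametrize finite subschemes of the line (see, for example, \cite{LS}). Bases made of paths are used to parametrize uniserial modules in \cite{BH}, and factorizations of polynomials are used to deform matrix factorizations of type $A$ in \cite{CM}.

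\subsection*{Background}
We use Nakayama's lemma mostly in the following form: a map of finite free $R$-modules that is invertible modulo $\m$ is invertible. We also use the textbook description of Nakayama algebras \cite[IV.2, VI.2]{ARS}:
\begin{itemize}
\item Each block of a self-injective split basic Nakayama algebra is $k$ or some $\N(e,\ell)$.
\item The indecomposable modules of a Nakayama algebra are the non-zero quotients of its indecomposable projective modules.
\item The stable Auslander--Reiten quiver of $\N(e,\ell)$ has rows indexed by the dimension $d=1,\dots,\ell-1$. A vertex in row $d$ sends one arrow to each of the rows $d\pm1$ that exists, and no other arrows.
\end{itemize}
So the boundary, formed by rows $1$ and $\ell-1$, consists of the vertices with fewer than two outgoing arrows, and $d_V+1=\min(d,\ell-d)$.

\section{Proof of Theorem \ref{thm:one}}\label{s:main}

Label the vertices of $\Delta_e$ by $\Z/e$, and let $x$ be the sum of the arrows. A module over $R\otimes_k\N(e,\ell)$ is the same thing as a $\Z/e$-graded $R[x]$-module killed by $x^\ell$. The grading is given by the vertex idempotents. We call it the \emph{weight}, so that $x$ has weight $1$. A polynomial is \emph{homogeneous} if all its exponents are congruent modulo $e$.

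After a rotation of the labels, any given indecomposable module is
\[
V_d=k[x]/(x^d),\qquad 1\le d\le\ell,
\]
with $1$ in weight $0$. It is projective exactly when $d=\ell$. Define a functor on $\C$ by
\[
D_d(R)=\{\,g\in R[x]\ :\ g\text{ is monic and homogeneous},\ \ g\equiv x^d \bmod\m,\ \ g\mid x^\ell\,\}.
\]

\begin{prop}\label{prop:main}
There are isomorphisms of functors
\begin{enumerate}
\item[(a)] $D_d\cong\Def_{\N(e,\ell)}(V_d)$, given by $g\mapsto R[x]/(g)$;
\item[(b)] $D_d\cong\Hom_{\C}(S(e,\ell,d),-)$, given by the coefficients of $g$;
\item[(c)] $D_d\cong D_{\ell-d}$ for $d<\ell$, given by $g\mapsto x^\ell/g$.
\end{enumerate}
\end{prop}

\begin{proof}
All three constructions commute with change of $R$, so we fix $R$.

(a) For $g\in D_d(R)$, the module $R[x]/(g)$ is graded, is free over $R$, is killed by $x^\ell$, and reduces canonically to $V_d$. So it is a lift. It determines $g$, because $g$ is the unique monic generator of its annihilator in $R[x]$.

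Conversely, let $M$ be a lift. Choose $u\in M$ of weight $0$ that reduces to $1\in V_d$. By Nakayama's lemma, $u,xu,\dots,x^{d-1}u$ is an $R$-basis of $M$. Write
\[
x^du=\sum_{j<d}c_jx^ju,\qquad\text{and put}\quad g=x^d-\sum_{j<d}c_jx^j .
\]
Comparing weights shows that $c_j=0$ unless $j\equiv d\pmod e$. Reducing modulo $\m$ shows that every $c_j$ lies in $\m$. The map $R[x]/(g)\to M$ with $1\mapsto u$ is therefore an isomorphism of graded $R[x]$-modules that reduces to the identity of $V_d$. Since $x^\ell M=0$, we have $g\mid x^\ell$. Thus $g\in D_d(R)$.

(b) Let $n,i,m$ be as in \eqref{eq:S}, so that $\ell-i=me+s$ with $0\le s<e$. The monic homogeneous polynomials congruent to $x^d$ are precisely
\[
g=x^if(x^e),\qquad f(z)=z^n-a_1z^{n-1}-\dots-a_n,\qquad a_1,\dots,a_n\in\m .
\]
For such $g$,
\[
g\mid x^\ell
\iff f(x^e)\mid x^s(x^e)^m
\iff f(z)\mid z^m
\iff C_n(a_1,\dots,a_n)^m=0 .
\]
The first equivalence cancels $x^i$. The second holds because $R[x]$ is free over $R[x^e]$ with basis $1,x,\dots,x^{e-1}$. The third holds because $C_n(a_1,\dots,a_n)$ is the matrix of multiplication by $z$ on $R[z]/(f)$. The last condition says exactly that $t_j\mapsto a_j$ defines a morphism $S_{n,m}\to R$. (If $n=0$, then $f=1$ and both sets have one element.)

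(c) Let $g\in D_d(R)$. Since $g$ is monic, there is a unique $h$ with $gh=x^\ell$. This $h$ is monic and reduces to $x^{\ell-d}$. Its component of weight $\ell-d$ satisfies the same equation, so $h$ is homogeneous by uniqueness. Thus $h\in D_{\ell-d}(R)$, and the same construction recovers $g$ from $h$.
\end{proof}

Theorem \ref{thm:one} follows, since
\[
\Def_{\N(e,\ell)}(V_d)\;\cong\;D_d\;\cong\;D_{\min(d,\ell-d)}\;\cong\;\Hom_{\C}\big(S(e,\ell,\ell_V),-\big).
\]

\section{Proof of Theorem \ref{thm:two}}\label{s:transfer}

A \emph{stable equivalence of Morita type} between finite dimensional algebras $A$ and $B$ consists of bimodules ${}_BX_A$ and ${}_AY_B$, projective on each side, with bimodule isomorphisms
\[
Y\otimes_BX\cong A\oplus P,\qquad X\otimes_AY\cong B\oplus P',
\]
where $P$ and $P'$ are projective bimodules. The functors $F=X\otimes_A-$ and $G=Y\otimes_B-$ are exact and preserve projectives. For every $A$-module $V$, the module $P\otimes_AV$ is projective, being a summand of a sum of copies of $A\otimes_kV$. The same holds for $P'$. Hence $F$ and $G$ induce inverse equivalences of the stable module categories.

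For the next two statements, compare \cite[Lemma 3.2.2, Prop.~3.2.6]{BV2}. We write $Q_R=R\otimes_kQ$ for the trivial lift of a module $Q$.

\begin{lemma}\label{lem:proj}
Let $A$ be self-injective, let $V$ be an $A$-module, and let $Q$ be a projective $A$-module. Then $M\mapsto M\oplus Q_R$ is an isomorphism $\Def_A(V)\to\Def_A(V\oplus Q)$. In particular, taking $V=0$, every lift of $Q$ is isomorphic to $Q_R$.
\end{lemma}

\begin{proof}
Given an isomorphism of lifts $M\oplus Q_R\to M'\oplus Q_R$, its component $M\to M'$ reduces to the identity of $V$. By Nakayama's lemma this component is an isomorphism of lifts. This proves injectivity.

Let $L$ be a lift of $V\oplus Q$. Since $Q_R$ is projective over $R\otimes_kA$, the inclusion $Q\to V\oplus Q$ lifts to a homomorphism $j\colon Q_R\to L$. Since $Q$ is also injective, $\Hom_k(Q,k)$ is a projective right module. Applying the same argument to $\Hom_R(L,R)$ and dualizing back, we lift the projection $V\oplus Q\to Q$ to a homomorphism $p\colon L\to Q_R$. By Nakayama's lemma $pj$ is invertible, so $L=\ker p\oplus j(Q_R)$. The summand $\ker p$ is free over $R$ and reduces to $V$. Hence $L\cong\ker p\oplus Q_R$ as lifts.
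\end{proof}

\begin{prop}\label{prop:transfer}
Suppose $A$ and $B$ are stably equivalent of Morita type and $B$ is self-injective. Then $A$ is self-injective, and $\Def_A(V)\cong\Def_B(FV)$ for every $A$-module $V$.
\end{prop}

\begin{proof}
Let $\eta$ be an exact sequence $0\to A\to E\to U\to0$ of $A$-modules. The module $FA$ is projective, hence injective, so $F\eta$ splits. Then $GF\eta$ splits, and so does its direct summand $\eta$. Thus $A$ is self-injective.

If $M$ is a lift of $V$, then $FM$ is a lift of $FV$. Indeed, as an $R$-module $FM$ is a summand of a finite sum of copies of $M$, and $F$ commutes with change of $R$. The same applies to $G$. We obtain natural maps
\[
\Def_A(V)\xrightarrow{\ \alpha\ }\Def_B(FV)\xrightarrow{\ \beta\ }\Def_A(GFV)\xrightarrow{\ \gamma\ }\Def_B(FGFV).
\]
Identify $GFV$ with $V\oplus Q$, where $Q=P\otimes_AV$ is projective. Then $\beta\alpha$ sends $M$ to $M\oplus(P\otimes_AM)$. The second summand is a lift of $Q$, so Lemma \ref{lem:proj} shows that it is isomorphic to $Q_R$ and that $\beta\alpha$ is bijective. By symmetry $\gamma\beta$ is bijective. So $\beta$ is both surjective and injective, and therefore $\alpha$ is bijective.
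\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Apply Proposition \ref{prop:transfer} with $A=\Lambda$ and $B=\N$. Then $\Lambda$ is self-injective, and (i) follows from Lemma \ref{lem:proj}.

Let $V$ be non-projective. Then $FV$ is the direct sum of a projective module and an indecomposable non-projective module $W$. By Proposition \ref{prop:transfer} and Lemma \ref{lem:proj}, $\Def_\Lambda(V)\cong\Def_\N(W)$. The module $W$ belongs to a block $\N(e,\ell)$ of $\N$. So do its lifts, since their components in the other blocks reduce to zero. By Theorem \ref{thm:one}, $V$ has universal deformation ring
\[
R(\Lambda,V)\cong S(e,\ell,d_W+1).
\]
The remaining assertions follow from standard properties of stable equivalences (compare \cite[X.1]{ARS}), whose proofs we include.

\smallskip
\emph{The other blocks of $\N$.} Over a self-injective algebra, $\Ext^1(U,U')\cong\underline{\Hom}(\Omega U,U')$. Since $F$ is exact and preserves projectives, it commutes with $\Omega$ on the stable category, and hence preserves $\Ext^1$. As $\Lambda$ is indecomposable, its simple modules are connected by chains of non-zero $\Ext^1$ groups. So their images under $F$ lie in a single block, up to projective summands. By exactness and induction on length, this holds for the images of all $\Lambda$-modules. The other blocks therefore have zero stable category, so they are copies of $k$.

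\smallskip
\emph{Distances.} The arrows between indecomposable non-projective modules $U,U'$ are determined by $\rad(U,U')/\rad^2(U,U')$. A map $U\to U'$ that factors through a projective lies in $\rad^2(U,U')$, so this quotient can be computed in the stable category. Thus $F$ induces an isomorphism of stable Auslander--Reiten quivers, and $d_V=d_W$. This proves (ii).

\smallskip
\emph{Loewy length.} We claim that a self-injective algebra $A$ has $\rad^2A=0$ if and only if every non-zero stable morphism between indecomposable non-projective modules is invertible.

Suppose $\rad^2A=0$. An indecomposable projective $Q$ has simple socle, so it has length at most $2$. A map from $Q$ to an indecomposable non-projective $U$ is not injective, since it would otherwise split. So its image is simple or zero. As $U$ is a sum of such images, $U$ is simple, and Schur's lemma applies. Conversely, suppose $\rad^2Q\ne0$ for some indecomposable projective $Q$. Then $Q/\rad^2Q\to Q/\rad Q$ is a map between non-isomorphic indecomposable non-projective modules. It is stably non-zero, since it would otherwise lift to a surjection $Q/\rad^2Q\to Q$. This proves the claim.

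Hence $\Lambda$ has Loewy length $2$ if and only if $\ell=2$, and then $V$ and $W$ are simple. In that case $\Ext^1_\Lambda(V,V)\cong\Ext^1_\N(W,W)$ is non-zero exactly when $\Delta_e$ has a loop, that is, when $e=1$. Finally, $S(1,2,1)=k[[t]]/(t^2)$, and $S(e,2,1)=k$ for $e>1$. This proves (iii).
\end{proof}

The application to Brauer trees \cite[Cor.~1.4]{BW} follows as in that paper. By Rickard, a Brauer tree algebra $\Lambda$ with $e$ edges and exceptional multiplicity $\nu$ is stably equivalent of Morita type to $\N(e,\nu e+1)$; see \cite[Thm.~4.2]{R1} and \cite[Cor.~5.5]{R2}. Let $V$ be an indecomposable non-projective $\Lambda$-module, and write $d_V+1=ne+i$ with $0\le i<e$. Theorem \ref{thm:two} gives $R(\Lambda,V)\cong S_{n,m}$, where
\[
m=\begin{cases}\nu+1&\text{if }e=1,\\ \nu&\text{if }e>1\text{ and }i\le1,\\ \nu-1&\text{if }i\ge2.\end{cases}
\]

\section{Two by-products}\label{s:extra}

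Section \ref{s:main} made no use of self-injectivity, and so it proves more.

\begin{cor}
Let $A$ be any indecomposable split basic Nakayama algebra with $e$ simple modules. Let $V$ be an indecomposable $A$-module of length $d$ whose projective cover $Q$ has length $\ell$. Then $V$ has universal deformation ring $S(e,\ell,d)$.
\end{cor}

\begin{proof}
The quiver of $A$ is an oriented cycle or an oriented line, so $A$ is a quotient of $k\Delta_e$ in which $x$ is nilpotent. After a rotation of the labels, $Q=k[x]/(x^\ell)$ and $V=V_d$. The relations of the algebra enter the proof of Proposition \ref{prop:main}(a) in two places. First, $R[x]/(g)$ must be an $R\otimes_kA$-module for $g\in D_d(R)$. This holds because it is a graded quotient of $Q_R$. Second, every lift $M$ must be killed by $x^\ell$. This holds because $M$ is generated by the vector $u$ of weight $0$, and so is a quotient of $Q_R$. Part (b) concerns only polynomials and is unchanged.
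\end{proof}

\begin{cor}
The ring $S_{n,m}$ is isomorphic to the cohomology ring $H^*(\Gr(n,\mathbb{C}^m);k)$ of the Grassmannian of $n$-planes in $\mathbb{C}^m$. In particular, $\dim_kS_{n,m}=\binom mn$.
\end{cor}

\begin{proof}
By Borel's presentation \cite{Bo}, $H=H^*(\Gr(n,\mathbb{C}^m);k)$ is a local algebra of dimension $\binom mn$. It has generators $c_1,\dots,c_n,c'_1,\dots,c'_{m-n}$ of positive degree, and its defining relations are obtained by comparing coefficients in
\[
(z^n+c_1z^{n-1}+\dots+c_n)(z^{m-n}+c'_1z^{m-n-1}+\dots+c'_{m-n})=z^m .
\]
The first factor determines the second. So morphisms $H\to R$ in $\C$ correspond naturally to monic divisors $f\in R[z]$ of $z^m$ with $f\equiv z^n\bmod\m$. By the proof of Proposition \ref{prop:main}(b), so do morphisms $S_{n,m}\to R$. Yoneda's lemma gives $H\cong S_{n,m}$.
\end{proof}

\end{document}
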